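\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ntn}[theorem]{Notation}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ns}{\mathsf{NSPACE}}

\title{EDT0L solutions in group extensions via transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Levine's theorem that having EDT0L solution languages
is inherited by direct products, wreath products with finite groups and finite
index subgroups, and holds in groups that are virtually direct products of
hyperbolic groups. The proof includes the space bounds and the statements about
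normal forms. All three closure properties come from one lemma, which runs
several finite transducers on the same word of an EDT0L language and
concatenates their outputs.
\end{abstract}

\maketitle

\section{Introduction}

Ciobanu, Diekert and Elder \cite{CDE} discovered that the solutions of a system
of equations in a free group, written as reduced words, form an EDT0L language.
Corresponding theorems are now known for hyperbolic groups \cite{CE}, virtually
abelian groups \cite{EL} and several other classes; see the survey \cite{CL}.
Levine \cite{Lev} determined how the property behaves under some basic group
constructions. Our purpose is to give a simpler proof of the main theorem of
that paper, which we now state. The terminology is recalled in Section
\ref{prelim}.

\begin{thmA}[Levine]
Suppose that \(G\) and \(H\) have EDT0L solutions in \(\ns(f)\), for normal
forms \(\eta_G\) and \(\eta_H\). Then so do
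\begin{enumerate}
\item \(G \wr F\), whenever \(F\) is finite (Corollary \ref{wreath});
\item \(G \times H\) (Proposition \ref{product});
\item every subgroup of finite index in \(G\) (Proposition \ref{subgroup}).
\end{enumerate}
The normal forms for these groups are regular if \(\eta_G\) and \(\eta_H\) are,
and quasigeodesic if \(\eta_G\) and \(\eta_H\) are. Moreover, the following
have EDT0L solutions in \(\ns(n^4 \log n)\), for a regular quasigeodesic normal
form:
\begin{enumerate}[resume]
\item every group that is virtually a direct product of hyperbolic groups
(Theorem \ref{vdp});
\item every dihedral Artin group (Corollary \ref{artin}).
\end{enumerate}
\end{thmA}

We make the usual assumptions on the space bound: \(f\) is non-decreasing,
\(f(n) \geq \log n\) and \(f(2n) = O(f(n))\). No such convention is stated in
\cite{Lev}, but the reductions there, like ours, lengthen a system by a constant
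factor. For a completely arbitrary \(f\), our proof gives (1)--(3) with the
bound \(\log n + \max_{k \leq cn} f(k)\), for a constant \(c\).

The proof in \cite{Lev} passes through three successive reconstructions of an
EDT0L system in order to concatenate two languages in parallel. It uses a
further construction for finite index subgroups, and treats finite extensions
through twisted equations with rational constraints. We replace all of this by
Lemma \ref{main}: if \(L\) is EDT0L and \(\tau_1, \ldots, \tau_k\) are finite
transducers, then an EDT0L system for
\[
  \{(w\tau_1) \cdots (w\tau_k) \mid w \in L\}
\]
can be computed in logarithmic space. The transducers can select, reorder, test
and rewrite the entries of a solution. As they all read the same word \(w\),
dependencies between the entries are retained, which is essential for wreath
products.

The lemma is proved by the triple construction of Bar-Hillel, Perles and Shamir
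\cite{BPS}, with one triple for each transducer in the start word. That
construction is used for EDT0L systems in \cite{CE}, to intersect with a fixed
regular language, and in \cite[Section 4]{BEEGL}, to apply one transducer.
Making several passes over a word is a special case of two-way transduction,
whose relation to L-systems goes back to Engelfriet, Rozenberg and Slutzki
\cite{ERS}, and we claim no novelty for the bare closure property. The point of
our version is that its proof is short and its space bound is uniform in the
transducers, whose number and size grow with the system of equations.

Splitting a variable into coordinates and a coset representative is a device
from \cite{CHR, EL, Lev}. We combine it with slack variables, so that a single
system over \(G\) serves for every choice of cosets. This one argument covers
both wreath products and virtually abelian groups. For (4) we follow \cite{Lev}
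in using an embedding of Ciobanu, Holt and Rees \cite{CHR}, and we include a
short proof of the version we need. The only result about equations that we
import is the theorem of Ciobanu and Elder on hyperbolic groups, which is the
one-factor case of (4) and is also an input to \cite{Lev}. Theorem B of
\cite{Lev}, on rational constraints, is neither used nor reproved.

Section \ref{prelim} fixes definitions, and Section \ref{trans} proves the
transducer lemma. Sections \ref{ext}, \ref{fin} and \ref{hyp} deal with
extensions, finite index subgroups and virtually direct products, respectively.

\begin{ntn}
Maps on words and groups act on the right, \(U^g = g^{-1}Ug\), and the empty
word is \(\varepsilon\). An endomorphism of a free monoid fixes all letters whose
images are not specified. Generating sets are finite and closed under inverses,
and are regarded as alphabets, so two letters may represent the same element.
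The groups are fixed, and implied constants may depend on them.
\end{ntn}

\section{Preliminaries}
\label{prelim}

\subsection{EDT0L languages}

\begin{dfn}
An \emph{EDT0L system} consists of finite alphabets \(\Sigma \subseteq C\), a
\emph{start word} \(\omega \in C^\ast\), and a finite automaton, the
\emph{control}, whose edges are labelled by endomorphisms of \(C^\ast\), called
\emph{tables}. The letters of \(\Sigma\) are \emph{terminal}. The system accepts
those words \(\omega \phi_1 \cdots \phi_l\) that lie in \(\Sigma^\ast\), where
\(\phi_1, \ldots, \phi_l\) are the labels along an accepting path of the
control. The accepted language is called \emph{EDT0L}.
\end{dfn}

Systems for languages \(L\) and \(M\) over disjoint alphabets give one for
\(LM\), in logarithmic space. Indeed, rename the non-terminal letters so that
the two systems share no letter, concatenate the start words, and run one
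control after the other.

\subsection{Solution languages}

Let \(\Sigma\) generate a group \(G\). A \emph{normal form} is a map
\(\eta \colon G \to \Sigma^\ast\) such that \(g\eta\) represents \(g\). It is
\emph{regular} if its image is a regular language, and \emph{quasigeodesic} if
\(|g\eta| = O(|g|_\Sigma + 1)\).

An \emph{equation} is an expression \(e = 1\), where \(e\) is a word in
\(\Sigma\) and variables \(X_1^{\pm 1}, \ldots, X_m^{\pm 1}\). The
\emph{length} \(n\) of a finite system of equations is the total length of its
words. We assume that every variable occurs, adding \(X_jX_j^{-1} = 1\) where
necessary. The \emph{solution language} of the system is
\[
  \{(g_1\eta) \# \cdots \# (g_m\eta) \mid (g_1, \ldots, g_m) \in G^m
  \text{ satisfies every equation}\}.
\]
We call the word \(g_j\eta\) the \emph{block} of \(X_j\).

\subsection{Space complexity}

We say that \(G\) \emph{has EDT0L solutions in \(\ns(f)\)} if a
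non-deterministic machine, given a system of length \(n\), prints an EDT0L system
for its solution language using \(O(f(n))\) cells of work tape. The write-only
output tape is not counted. Some computation must accept, and every accepting
computation must print a correct system.

All our algorithms have the following shape. In logarithmic space we compute one
or two auxiliary systems of equations of length \(O(n)\). We apply given
\(\ns(f)\) algorithms to them, and then process the results, together with the
original input, in logarithmic space.

Such an algorithm runs in \(\ns(f)\), by the standard method of composing
space-bounded machines \cite{Pap}. The intermediate words have length
\(2^{O(f(n))}\), so we store only positions in them and recompute a letter
whenever it is needed. To make the recomputations agree, we let each
non-deterministic machine follow its lexicographically first shortest accepting
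computation. By the Immerman--Szelepcs\'enyi theorem, this costs only a constant
factor in space.

\subsection{Hyperbolic groups}

\begin{theorem}[Ciobanu and Elder \cite{CE}]
\label{CEthm}
Every hyperbolic group has EDT0L solutions in \(\ns(n^4 \log n)\), for the
shortlex normal form over any finite symmetric generating set.
\end{theorem}

This normal form is geodesic, and it is regular \cite{Epstein}. We also use three
textbook facts. Hyperbolicity is a quasi-isometry invariant, so it is unaffected
by passing between a group and a finite index subgroup, or a quotient with finite
kernel. An infinite subgroup of a hyperbolic group has an element of infinite
order \cite[Chapitre 8, Corollaire 36]{GH}. The centraliser of such an element
is virtually cyclic \cite[III.\(\Gamma\).3.10]{BH}. A hyperbolic group is
\emph{non-elementary} if it is not virtually cyclic.

\section{EDT0L languages and transducers}
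\label{trans}

\begin{dfn}
A \emph{transducer} \(\tau\) is a deterministic finite automaton, with a partial
transition function, one start state and one accept state, in which every
transition carries an output word. On input \(w\) it reads \(w\$\), where \(\$\)
is an end marker. If it accepts, then \(w\tau\) is the concatenation of the
outputs along the run. Otherwise \(w\tau\) is undefined.
\end{dfn}

For example, by counting the letters \(\#\), a transducer with \(m+1\) states can
copy the \(j\)th block of \(w_1 \# \cdots \# w_m\). It can rename the letters as
it does so, and append a fixed word. A transducer whose outputs are all empty is
simply a test.

\begin{lem}
\label{main}
From an EDT0L system for \(L\) and transducers \(\tau_1, \ldots, \tau_k\), where
\(k \geq 1\), one can compute in logarithmic space an EDT0L system for
\[
  M = \{(w\tau_1) \cdots (w\tau_k) \mid w \in L \text{ and every } w\tau_j
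  \text{ is defined}\}.
\]
\end{lem}

\begin{proof}
Append \(\$\) to the start word, as a new terminal letter fixed by all tables.
This gives a system for \(L\$\), with alphabet \(C\) and start word \(\omega\),
say. Let \(Q\) be the disjoint union of the state sets of the \(\tau_j\), and let
\(s_j\) and \(e_j\) be the start and accept states of \(\tau_j\). Let \(V\) be
the set of subwords, including \(\varepsilon\), of the words \(\omega\), \(c\)
and \(c\phi\), where \(c \in C\) and \(\phi\) is a table.

The terminal letters of the new system are the output letters of the transducers.
Its other letters are a dead letter \(\bot\), which every table fixes, and
\emph{brackets} \([p,v,q]\), for \(p,q \in Q\) and \(v \in V\). Its start word is
\[
  [s_1,\omega,e_1] \cdots [s_k,\omega,e_k].
\]
We make three changes to the control.
\begin{itemize}
\item Replace each table \(\phi\) by the table \(\hat\phi\) which sends
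\([p,c,q]\) to \([p,c\phi,q]\) for \(c \in C\), and all other brackets to
\(\bot\).
\item At every state, add one loop for each of the tables
\[
  [p,uv,q] \mapsto [p,u,r][r,v,q], \qquad [p,\varepsilon,p] \mapsto \varepsilon
  \qquad (p,q,r \in Q,\ uv \in V).
\]
Each of these tables moves a single letter.
\item Join the old accept states to a new state, now the only accept state, by
edges labelled \(\theta\). Here \(\theta\) sends \([p,a,q]\) to the output of the
transition \(p \xrightarrow{a} q\), whenever this transition exists.
\end{itemize}
Every bracket and every loop is specified by a bounded number of positions in the
input, so the new system can be printed in logarithmic space.

\emph{Every accepted word lies in \(M\).} Call
\([p,v_1,r_1][r_1,v_2,r_2] \cdots [r_{h-1},v_h,q]\) a \emph{chain} from \(p\) to
\(q\) \emph{spelling} \(v_1 \cdots v_h\). The empty word counts as a chain from
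any state to itself. A loop takes a chain to a chain with the same ends, spelling
the same word. The table \(\hat\phi\) takes a chain spelling \(v\) either to a
word containing \(\bot\), or to a chain with the same ends spelling \(v\phi\).

Consider an accepting path that produces a terminal word, and let
\(\phi_1, \ldots, \phi_l\) be the underlying accepting path of the old control.
Just before \(\theta\) is applied, the \(j\)th letter of the start word has
become a chain from \(s_j\) to \(e_j\) spelling \(\omega\phi_1 \cdots \phi_l\).
Since \(\theta\) removes all brackets, this chain is a run of \(\tau_j\). Hence
\(\omega\phi_1 \cdots \phi_l\) is terminal, so it equals \(w\$\) for some
\(w \in L\), and the word produced is \((w\tau_1) \cdots (w\tau_k)\).

\emph{Every word of \(M\) is accepted.} Suppose that an accepting path of the old
control gives \(\omega\phi_1 \cdots \phi_l = w\$\), and that every \(w\tau_j\) is
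defined. Call \([p,v,q]\) \emph{good at stage \(i\)} if
\(v\phi_{i+1} \cdots \phi_l\) labels a run from \(p\) to \(q\). The letters of
the start word are good at stage \(0\).

Suppose that all letters of the current word are good at stage \(i\). A good
bracket \([p,\varepsilon,q]\) has \(p = q\), and a loop erases it. If \([p,v,q]\)
is good and \(|v| \geq 2\), then a loop cuts it into two good brackets with
shorter non-empty middle entries: take the intermediate state from the run.
Goodness depends only on the letter and not on its position, so it is harmless
that a loop acts on all occurrences at once. After finitely many loops, all
letters are good and of the form \([p,c,q]\) with \(c \in C\). If \(i < l\), then
\(\hat\phi_{i+1}\) makes them good at stage \(i+1\). If \(i = l\), then they are
transitions, and \(\theta\) produces a terminal word. By the first half of the
proof, this word is \((w\tau_1) \cdots (w\tau_k)\).
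\end{proof}

\section{Equations in extensions}
\label{ext}

In this section and the next, \(G\) has EDT0L solutions in \(\ns(f)\), for a
normal form \(\eta\) over \(\Sigma\).

\begin{proposition}
\label{product}
If \(H\) has EDT0L solutions in \(\ns(f)\) for a normal form \(\eta'\), then so
does \(G \times H\), for the normal form \((g,h) \mapsto (g\eta)(h\eta')\). This
normal form is regular, or quasigeodesic, if both \(\eta\) and \(\eta'\) are.
\end{proposition}

\begin{proof}
Project the given system to \(G\) and to \(H\). A tuple is a solution exactly
when its two projections solve the projected systems. Write the two solution
languages over disjoint alphabets, with separators \(\#\) and \(\#'\), and
concatenate them. The resulting words have the form
\[
  u_1 \# \cdots \# u_m \, v_1 \#' \cdots \#' v_m.
\]
Apply Lemma \ref{main} with transducers that print
\(u_1,\ v_1\#,\ u_2,\ v_2\#,\ \ldots,\ u_m,\ v_m\), in this order. The last
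assertion holds because regular languages are closed under concatenation, and
word length in \(G \times H\) is the sum of the lengths of the coordinates.
\end{proof}

Now let \(K\) contain \(G^d\), where \(d \geq 1\), as a normal subgroup of finite
index, and let \(T\) be a transversal containing \(1\). We generate \(K\) by
\(T^{\pm 1}\) and \(d\) disjoint copies of \(\Sigma\), and use the normal form
\begin{equation}
\label{nf}
  (g_1, \ldots, g_d)\,t \longmapsto (g_1\eta)^{(1)} \cdots (g_d\eta)^{(d)}\, t,
\end{equation}
where the superscript indicates the copy. If \(\eta\) is regular, then so is
\eqref{nf}. If \(\eta\) is quasigeodesic, then so is \eqref{nf}, because finite
index subgroups are undistorted. We say that \(T\) \emph{acts by words} if, for
each \(t \in T\), every coordinate of \(t(x_1, \ldots, x_d)t^{-1}\) is given by a
fixed group word in \(x_1, \ldots, x_d\).

\begin{proposition}
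\label{extension}
If \(T\) acts by words, then \(K\) has EDT0L solutions in \(\ns(f)\) for the
normal form \eqref{nf}.
\end{proposition}

\begin{proof}
Take a system of length \(n\) in variables \(X_1, \ldots, X_m\). By introducing a
variable for each prefix of each equation, we may assume that all equations have
length at most \(3\). The new system has length \(O(n)\) and variables
\(X_1, \ldots, X_r\), and we want the first \(m\) entries of its solutions.

Write \(X_j = (x_{j1}, \ldots, x_{jd})\,t_j\), with \(t_j \in T\). Let \(e = 1\)
be one of the equations, and let \(\lambda\) be a choice of the \(t_j\) for the at
most three variables in \(e\). Since \(T\) acts by words, moving the elements of
\(T\) to the right gives an identity
\[
  e = (v_{e,\lambda,1}, \ldots, v_{e,\lambda,d})\, t_{e,\lambda},
\]
where \(t_{e,\lambda} \in T\) and each \(v_{e,\lambda,i}\) is a word in the
\(x\)'s and constants from \(G\). Up to renaming variables there are only
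finitely many pairs \((e,\lambda)\), so these identities come from a fixed finite
list.

Introduce slack variables \(y_{e,\lambda,i}\), and let \(L\) be the solution
language of the system
\[
  y_{e,\lambda,i} = v_{e,\lambda,i} \qquad \text{for all } e, \lambda, i
\]
over \(G\). This system has length \(O(n)\). It places no condition on the
\(x\)'s, and merely records the values of the \(v\)'s. The language \(T^r\) of
words \(t_1 \cdots t_r\) is EDT0L: start with \(S_1 \cdots S_r\), and at step
\(j\) apply one of the tables \(S_j \mapsto t\), for \(t \in T\). We thus obtain
an EDT0L system for \(T^rL\). The words of this language correspond to all
assignments of elements of \(K\) to \(X_1, \ldots, X_r\).

For each \(e\), take the test which reads \(\lambda\) from the prefix
\(t_1 \cdots t_r\), and accepts if and only if \(t_{e,\lambda} = 1\) and the
blocks of \(y_{e,\lambda,1}, \ldots, y_{e,\lambda,d}\) all equal the fixed word
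\(1\eta\). It accepts exactly when the assignment satisfies \(e = 1\). Besides a
counter locating the current prefix letter or block, it needs only bounded
memory. So it has \(O(n)\) states and is computable in logarithmic space.

Apply Lemma \ref{main} to \(T^rL\), with all these tests followed by the
transducers which, for \(j = 1, \ldots, m\) in turn, print the blocks of
\(x_{j1}, \ldots, x_{jd}\) in the respective copies of \(\Sigma\), then \(t_j\),
and then \(\#\) if \(j < m\). The result is the required solution language.
\end{proof}

\begin{cor}
\label{wreath}
Let \(F\) be a finite group acting on \(d\) points, for instance on itself. Then
\(G \wr F = G^d \rtimes F\) has EDT0L solutions in \(\ns(f)\). Its normal form
\eqref{nf} is regular, or quasigeodesic, if \(\eta\) is.
\end{cor}

\begin{proof}
The transversal \(F\) permutes the coordinates, so it acts by words.
\end{proof}

The next statement is known, with a better space bound \cite{EL}, but here it
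requires no further work.

\begin{cor}
\label{abelian}
A finitely generated virtually abelian group has EDT0L solutions in
\(\ns(n^4 \log n)\), for a regular quasigeodesic normal form.
\end{cor}

\begin{proof}
Theorem \ref{CEthm} covers finite groups and \(\mathbb Z\). An infinite group of
the stated kind has a normal subgroup \(\mathbb Z^d\) of finite index. A
transversal acts on it by integer matrices, and hence by words. Apply Proposition
\ref{extension} with \(G = \mathbb Z\).
\end{proof}

\section{Finite index subgroups}
\label{fin}

Let \(H\) have finite index in \(G\). Choose a right transversal \(T\) containing
\(1\), and write \(\bar g\) for the representative of \(Hg\). The \emph{Schreier
generators} of \(H\) are \(z_{t,a} = ta\,\overline{ta}^{\,-1}\), for \(t \in T\)
and \(a \in \Sigma\).

Let \(\tau\) be the transducer with state set \(T\), and with \(1\) as its start
and accept state, that moves from \(t\) to \(\overline{ta}\) on reading \(a\),
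and prints \(z_{t,a}\). The letters \(\#\) and \(\$\) label loops at \(1\) only,
with outputs \(\#\) and \(\varepsilon\). For \(w \in \Sigma^\ast\), the word
\(w\tau\) is defined exactly when \(w\) represents an element of \(H\). In that
case \(|w\tau| = |w|\), and \(w\tau\) represents the same element, since the
product telescopes. The \emph{Schreier normal form} on \(H\) is
\(h \mapsto h\eta\tau\).

\begin{proposition}
\label{subgroup}
The group \(H\) has EDT0L solutions in \(\ns(f)\) for the Schreier normal form.
This normal form is regular, or quasigeodesic, if \(\eta\) is.
\end{proposition}

\begin{proof}
Rewrite the constants of a system over \(H\) as words in \(\Sigma\). This gives a
system of length \(O(n)\) over \(G\), with solution language \(L\), say. The
transducer \(\tau\) rejects the solutions with an entry outside \(H\), and puts
the others into Schreier normal form. So \(L\tau\) is the required language, and
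Lemma \ref{main} applies with \(k = 1\).

Transducers take regular languages to regular languages. Finally,
\(|h\eta\tau| = |h\eta|\), and \(|h|_\Sigma\) is at most a constant times the
length of \(h\) in the Schreier generators. Hence the quasigeodesic property is
inherited too.
\end{proof}

\section{Virtually direct products of hyperbolic groups}
\label{hyp}

What remains is group theory. Proposition \ref{embed} is due to Ciobanu, Holt and
Rees \cite[Lemma 3.5 and Proposition 4.4]{CHR}, who construct a normal subgroup
whose direct factors are permuted by conjugation and then apply a theorem of
Gross and Kov\'acs \cite{GK}. We keep their use of Maschke's theorem and of the
induced map to a wreath product. We shorten the argument by working with the
kernels of the projections, in place of the factors.

\begin{lem}
\label{commute}
In a non-elementary hyperbolic group, two infinite normal subgroups, distinct or
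not, cannot centralise each other.
\end{lem}

\begin{proof}
Otherwise one of them centralises an element of infinite order, so is virtually
cyclic, and therefore has a characteristic infinite cyclic subgroup
\(\langle y \rangle\). This subgroup is normal in the whole group. The virtually
cyclic centraliser of \(y\) then has index at most \(2\), a contradiction.
\end{proof}

\begin{proposition}
\label{embed}
Let \(\Gamma\) be virtually a direct product of finitely many hyperbolic groups.
Then \(\Gamma\) embeds with finite index in a group
\[
  J_0 \times (J_1 \wr \Sym(d_1)) \times \cdots \times (J_s \wr \Sym(d_s)),
\]
where \(J_0\) is finitely generated and virtually abelian, and
\(J_1, \ldots, J_s\) are hyperbolic.
\end{proposition}

\begin{proof}
After shrinking the virtually cyclic factors, we have a finite index subgroup
\(A \times H_1 \times \cdots \times H_k\) of \(\Gamma\), with \(A\) free abelian
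of finite rank and each \(H_i\) non-elementary hyperbolic. Let \(N\) be its
normal core, and let \(M_i\) be the kernel of the projection \(N \to H_i\). Write
\(U \preceq U'\) if \(U \cap U'\) has finite index in \(U\). This relation is
transitive and invariant under conjugation, and \(M_i \preceq M_j\) only if
\(i = j\).

\emph{The hyperbolic quotients.} Let \(M = M_i^g\), where \(g \in \Gamma\). The
group \(N/M \cong N/M_i\) is non-elementary hyperbolic. The images in it of
\(N \cap A, N \cap H_1, \ldots, N \cap H_k\) are normal, centralise one another,
and generate a subgroup of finite index. By Lemma \ref{commute}, exactly one of
these images is infinite, and it is not the abelian one. If it is that of
\(N \cap H_j\), then \(M_j\) has finite image, so \(M_j \preceq M\). The same
argument gives an \(l\) with \(M_l \preceq M_j^{g^{-1}} \preceq M_i\). This forces
\(l = i\), and so \(M \preceq M_j\). Thus each conjugate of each \(M_i\) is
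commensurable with exactly one \(M_j\).

There are only finitely many such conjugates, since \(N\) normalises each
\(M_i\). Let \(N_j\) be the intersection of those commensurable with \(M_j\).
Then \(N_j\) is normal in \(N\) and has finite index in \(M_j\), so \(N/N_j\) is
hyperbolic. Conjugation by \(\Gamma\) permutes \(N_1, \ldots, N_k\), and we write
\(N_j^g = N_{jg}\). The subgroup \(B = N \cap N_1 \cap \cdots \cap N_k\) is
therefore normal in \(\Gamma\), and it is a finite index subgroup of \(A\).

\emph{The abelian quotient.} The projection \(N \to A\) is the identity on \(B\),
so \(B \otimes \mathbb Q\) embeds in \(N^{\mathrm{ab}} \otimes \mathbb Q\). The
finite group \(\Gamma/N\) acts on these spaces, and Maschke's theorem provides an
equivariant projection from the larger onto the smaller. The kernel \(N_0\) of
the resulting map \(N \to B \otimes \mathbb Q\) is normal in \(\Gamma\) and meets
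\(B\) trivially. The image is finitely generated, so it contains \(B\) with
finite index. Put \(J_0 = \Gamma/N_0\), a virtually abelian group.

\emph{Embedding \(N\).} The diagonal map
\[
  \delta \colon N \to N/N_0 \times N/N_1 \times \cdots \times N/N_k
\]
is injective, since \(N_0 \cap B = 1\). For \(j \geq 1\), some finite index
subgroup of \(N \cap H_j\) lies in every \(N_l\) with \(l \neq 0, j\), and its
image in \(N/N_j\) has finite index. So \(N\) maps onto a finite index subgroup
of the product of the last \(k\) factors. The subgroup \(B\) maps trivially to
these, and onto a finite index subgroup of \(N/N_0\). Hence the image of
\(\delta\) has finite index.

\emph{Embedding \(\Gamma\).} For each orbit \(\Omega\) of \(\Gamma\) on
\(\{1, \ldots, k\}\), fix \(i \in \Omega\), and let \(J\) be the normaliser of
\(N_i\) in \(\Gamma\), taken modulo \(N_i\). It contains \(N/N_i\) with finite
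index, so it is hyperbolic. For \(j \in \Omega\), choose \(t_j \in \Gamma\) with
\(it_j = j\). The formula
\[
  g \longmapsto
  \bigl( (t_j\, g\, t_{jg}^{-1} N_i)_{j \in \Omega},\ j \mapsto jg \bigr)
\]
defines a homomorphism \(\Gamma \to J \wr \Sym(\Omega)\). On \(N\), its \(j\)th
coordinate is the quotient map to \(N/N_j\), followed by the isomorphism
\(N/N_j \to N/N_i\) given by conjugation.

Take the product of these homomorphisms and \(\Gamma \to J_0\). Its restriction
to \(N\) is \(\delta\) followed by an embedding with image of finite index. Its
kernel lies in \(N_0 \leq N\). So it is injective, and its image has finite
index.
\end{proof}

\begin{theorem}
\label{vdp}
A group that is virtually a direct product of finitely many hyperbolic groups has
EDT0L solutions in \(\ns(n^4 \log n)\), for a regular quasigeodesic normal form.
\end{theorem}

\begin{proof}
The groups \(J_0, \ldots, J_s\) of Proposition \ref{embed} have this property, by
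Corollary \ref{abelian} and Theorem \ref{CEthm}. It passes to the wreath products
by Corollary \ref{wreath}, to their direct product by Proposition \ref{product},
and to the given group by Proposition \ref{subgroup}.
\end{proof}

\begin{cor}
\label{artin}
The conclusion of Theorem \ref{vdp} holds for the dihedral Artin group
\(\langle a, b \mid aba\cdots = bab\cdots \rangle\), where both sides of the
relation have length \(m \geq 2\).
\end{cor}

\begin{proof}
We recall the standard argument from \cite[Section 2]{CHR}. With \(y = ab\), the
group has the presentation \(\langle a, y \mid ay^{m/2} = y^{m/2}a \rangle\) if
\(m\) is even, and \(\langle x, y \mid x^2 = y^m \rangle\) if \(m\) is odd. The
quotient by the central subgroup \(\langle y^{m/2} \rangle\), respectively
\(\langle y^m \rangle\), is a free product of two cyclic groups, and so has a free
subgroup of finite index. A central extension of a free group splits. The
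preimage of this subgroup is therefore the direct product of a cyclic group and a
finitely generated free group, and Theorem \ref{vdp} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} Y. Bar-Hillel, M. Perles and E. Shamir, \emph{On formal properties
of simple phrase structure grammars}, Z. Phonetik Sprachwiss.
Kommunikationsforsch. 14 (1961), 143--172.

\bibitem{BEEGL} A. Bishop, M. Elder, A. Evetts, P. Gallot and A. Levine,
\emph{On groups with EDT0L word problem}, arXiv:2505.20057.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

\bibitem{CDE} L. Ciobanu, V. Diekert and M. Elder, \emph{Solution sets for
equations over free groups are EDT0L languages}, Internat. J. Algebra Comput. 26
(2016), 843--886.

\bibitem{CE} L. Ciobanu and M. Elder, \emph{The complexity of solution sets to
equations in hyperbolic groups}, Israel J. Math. 245 (2021), 869--920.

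\bibitem{CHR} L. Ciobanu, D. Holt and S. Rees, \emph{Equations in groups that are
virtually direct products}, J. Algebra 545 (2020), 88--99.

\bibitem{CL} L. Ciobanu and A. Levine, \emph{Languages, groups and equations},
arXiv:2303.07825.

\bibitem{ERS} J. Engelfriet, G. Rozenberg and G. Slutzki, \emph{Tree transducers,
L systems, and two-way machines}, J. Comput. System Sci. 20 (1980), 150--202.

\bibitem{Epstein} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy,
M. S. Paterson and W. P. Thurston, \emph{Word processing in groups}, Jones and
Bartlett, 1992.

\bibitem{EL} A. Evetts and A. Levine, \emph{Equations in virtually abelian
groups: languages and growth}, arXiv:2009.03968.

\bibitem{GH} \'E. Ghys and P. de la Harpe (eds.), \emph{Sur les groupes
hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

\bibitem{GK} F. Gross and L. G. Kov\'acs, \emph{On normal subgroups which are
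direct products}, J. Algebra 90 (1984), 133--168.

\bibitem{Lev} A. Levine, \emph{EDT0L solutions to equations in group extensions},
arXiv:2108.09390.

\bibitem{Pap} C. H. Papadimitriou, \emph{Computational complexity},
Addison-Wesley, 1994.

\end{thebibliography}

\end{document}
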